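\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ac}{\lambda_2}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}

\title{Maximizing Algebraic Connectivity with Linearly Many Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A recently proved conjecture of Kolokolnikov states that a graph with \(n\)
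vertices and \(2n-4\) edges has algebraic connectivity at most \(2\).  We show
that the true threshold for exceeding \(2\) is \(3n-\Theta(\sqrt n)\) edges.
We also prove that, for fixed \(b\) and large \(n\), the graph \(K_{b,n-b}\)
maximizes algebraic connectivity for its order and size exactly when
\(b\le7\), and is then the only maximizer.  For every integer \(d\ge2\), the
maximum algebraic connectivity at average degree \(d\) tends to
\(\max\{\lfloor d/2\rfloor,\,d-2\sqrt{d-1}\}\).
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let \(G\) be a finite simple graph of order \(n\ge2\), and let
\(0=\lambda_1(G)\le\lambda_2(G)\le\cdots\le\lambda_n(G)\) be the eigenvalues
of its Laplacian \(L(G)\).  Following Fiedler~\cite{fiedler}, we call
\(\ac(G)\) the \emph{algebraic connectivity}.  Write \(\alpha(n,m)\) for its
maximum over graphs with \(n\) vertices and \(m\) edges.  Adding an edge
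cannot lower \(\ac\), so \(\alpha(n,m)\) is nondecreasing in \(m\).

For \(n>2b\), the complete bipartite graph \(K_{b,n-b}\) has \(b(n-b)\) edges
and algebraic connectivity \(b\).  Kolokolnikov~\cite[Conjecture~1.5]{kol15}
conjectured that it is a maximizer when \(b=2\), that is,
\(\alpha(n,2n-4)=2\) for \(n\ge4\).  This was proved in 2026 by Zhu, Li, Ren,
and Liu~\cite{zlrl}, by Chi, Wang, and Zheng~\cite{cwz}, and by Cioab\u{a},
Jayarajan, Kannan, and Roy~\cite{cjkr}.

Our first result shows that the bound \(\ac\le2\) survives almost \(n\)
further edges, and locates the point at which it fails.

\begin{theorem}\label{thm:main}
There is an absolute constant \(C\) such that, for \(b\in\{1,2,3\}\), every
graph \(G\) with \(n\) vertices and at most \((b+1)n-C\sqrt n\) edges has
\(\ac(G)\le b\).  Conversely, for every \(b\ge1\) and all large \(n\), some
graph with \(n\) vertices and at most \((b+1)n-\sqrt n\) edges has \(\ac>b\).
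\end{theorem}

\begin{corollary}\label{cor:plateau}
For \(n\ge4\) we have \(\alpha(n,m)=2\) whenever
\(2n-4\le m\le3n-C\sqrt n\).  The upper end of this range is best possible up
to the value of \(C\).
\end{corollary}

The second result decides, for large orders, the analogue of the conjecture
for every \(b\), together with its equality case.

\begin{theorem}\label{thm:bipartite}
Fix an integer \(b\ge1\), and let \(n\) be sufficiently large.  If \(b\le7\),
then \(K_{b,n-b}\) is the only graph with \(n\) vertices, \(b(n-b)\) edges,
and \(\ac\ge b\).  If \(b\ge8\), then \(\alpha(n,b(n-b))>b\).
\end{theorem}

The third is an Alon--Boppana bound in which only the average degree is
prescribed.

\begin{theorem}\label{thm:limit}
For every real \(d\ge2\),
\begin{equation}\label{eq:limit}
 \limsup_{n\to\infty}\alpha\bigl(n,\lfloor dn/2\rfloor\bigr)
 \le\max\bigl\{\lfloor d/2\rfloor,\ d-2\sqrt{d-1}\bigr\}.
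\end{equation}
If \(d\) is an integer or \(d\le10\), the limit exists and equality holds.
If \(d\) is an integer with \(d=13\) or \(d\ge15\), and \(G_n\) has \(n\)
vertices, at most \(dn/2\) edges, and \(\ac(G_n)\to d-2\sqrt{d-1}\), then all
but \(o(n)\) vertices of \(G_n\) have degree \(d\).
\end{theorem}

The integers in the last sentence are exactly those for which the second term
in \eqref{eq:limit} is the larger one.  That sentence answers the question
in~\cite[Section~4]{kol15} about the degree distribution of maximizers with
\(bn\) edges, \(b\ge8\).

The failure for \(b\ge8\) was observed in~\cite{kol15} by comparison with
random regular graphs; our only addition there is the adjustment to the exact
edge count.  Random regular and semiregular graphs are compared
in~\cite{kol21}.  Some lower bound on \(n\) is necessary in
Theorem~\ref{thm:bipartite}: uniqueness fails for \(b=2\) and
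\(n=10\)~\cite{kol15,cwz}, and \(\alpha(n,3(n-3))=3\) does not hold for every
\(n\)~\cite{cjkr}.  We do not compute our constants, so at small orders the
theorem of~\cite{zlrl,cwz,cjkr} is not superseded.

Several ingredients come from earlier work.  Universal covers were used to
bound the adjacency eigenvalues of irregular graphs by Hoory~\cite{hoory},
Mohar~\cite{mohar}, and Jiang~\cite{jiang}, and the Green's function recursion
on a covering tree is classical~\cite{aomoto,abs}.  We use the low-degree test
vector and the separation principle of~\cite[Section~2]{zlrl}, and we count
pairs of touching sets as in~\cite{cjkr,cwz}.  The main new steps are a rule
that divides each edge between its ends according to the Green's function, and
a reduction that removes low degrees with total error \(O(\sqrt n)\).

Section~\ref{sec:certificates} carries out the reduction.
Section~\ref{sec:census} introduces the division rule and describes when it is
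nearly tight.  Section~\ref{sec:linear} deduces
Theorems~\ref{thm:bipartite} and~\ref{thm:limit}, and
Section~\ref{sec:sqrt} proves Theorem~\ref{thm:main}.  One inequality in two
real variables is deferred to Appendix~\ref{app:edge}.

\section{Spectral certificates and the reduced graph}\label{sec:certificates}

This section shows that a graph with \(\ac>b\) can be reduced to an induced
subgraph in which almost every degree is at least \(b+2\).  Each deleted
vertex accounts for exactly \(b+1\) edges, and a local form of the spectral
hypothesis is retained.

Throughout, \(b\ge1\) is an integer and \(\lambda\ge b\) is real.  Both are
fixed as \(n\) grows.  The graph \(G=(V,E)\) is simple, with \(n\) vertices
and \(m\) edges, and \(e(U)\) is the number of edges of \(G[U]\).  We put
\(w=\sqrt{\lambda/n}\) and \(t_+=\max\{t,0\}\).

\subsection{Grounded graphs and charges}

A \emph{grounded graph} \(H\) is a finite multigraph, with loops allowed, in
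which each vertex \(v\) also carries an integer number \(h(v)\ge0\) of
\emph{ground edges}.  A ground edge has only one end; the other edges are
called \emph{ordinary}.  Let \(k(v)\) count the ends of ordinary edges at
\(v\), and put \(\deg(v)=k(v)+h(v)\).  Write \(|H|\) for the number of
vertices, \(\|H\|\) for the number of edges of both kinds, and
\(\vol(H)=\sum_v\deg(v)\le2\|H\|\).  With \(uv\) running over the ordinary
edges, define
\[
 Q_H(f)=\sum_{uv}(f_u-f_v)^2+\sum_v\bigl(h(v)-\lambda\bigr)f_v^2
       =\sum_v\bigl(\deg(v)-\lambda\bigr)f_v^2-2\sum_{uv}f_uf_v .
\]
A graph is regarded as a grounded graph with \(h=0\).  To \emph{ground} a
vertex set \(Z\) is to delete it and to turn every edge from \(Z\) to a
remaining vertex into a ground edge.  This preserves the remaining degrees,
does not increase \(\|H\|\), and restricts \(Q_H\) to vectors vanishing
on \(Z\).

If \(\ac(G)\ge\lambda\), the Courant--Fischer theorem gives
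\begin{equation}\label{eq:variational}
 Q_G(f)+\Bigl(w\sum_{v\in V}f_v\Bigr)^2\ge0\qquad(f\in\mathbb R^V).
\end{equation}
If \(\ac(G)>\lambda\), then in addition \(Q_G\) cannot be nonpositive on a
two-dimensional space.  The following local version of
\eqref{eq:variational} is the one that passes to reduced graphs.

\begin{definition}[Admissible charge]\label{def:charge}
A function \(\chi:V(H)\to[0,\infty)\) is an \emph{admissible charge} for \(H\)
if \(Q_H(f)+\sum_v\chi_vf_v^2\ge0\) for every \(f\ge0\) with
\(\chi(\supp f)\le1/2\).  Here \(\chi(S)=\sum_{v\in S}\chi_v\).
\end{definition}

Admissibility is preserved by increasing \(\chi\) and by grounding vertices.
If \(\ac(G)\ge\lambda\), then \eqref{eq:variational} and the Cauchy--Schwarz
inequality show that the constant charge \(w\) is admissible for \(G\).

\subsection{Test vectors on rooted trees}

For a function \(\varphi\) on a rooted forest, put
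\[
 \En(\varphi)=\sum_{r\text{ a root}}\varphi(r)^2
 +\sum_{uv}\bigl(\varphi(u)-\varphi(v)\bigr)^2 .
\]
Since \((\max_ia_i-\max_ia_i')^2\le\sum_i(a_i-a_i')^2\), we have
\begin{equation}\label{eq:subadditive}
 \En\bigl(\max_i\varphi_i\bigr)\le\sum_i\En(\varphi_i).
\end{equation}
The next proof uses the division into heavy and light vertices of Sleator and
Tarjan~\cite{st}.

\begin{lemma}[Tree certificates]\label{lem:tree}
Let \(T\) be a rooted tree with \(t\) vertices, where \(wt\le1/8\).  For each
\(v\in T\) there are \(\varphi_v:T\to[0,1]\) with \(\varphi_v(v)=1\) and a
number \(\kappa_v>0\) such that, with \(\omega_v=w\sum_u\varphi_v(u)\),
\begin{equation}\label{eq:tree}
 \En(\varphi_v)+\omega_v^2/\kappa_v\le1+\kappa_v .
\end{equation}
Moreover, \(\kappa_v=wt\) at the root, and \(\sum_v\kappa_v\le26wt\).
\end{lemma}

\begin{proof}
Let \(T_u\) consist of \(u\) and its descendants, and put \(t_u=|T_u|\).  A
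child \(v\) of \(u\) is \emph{heavy} if \(t_v>t_u/2\), and \emph{light}
otherwise.  Let \(B_u\) be \(T_u\) with the subtree of its heavy child, if
there is one, removed.  Put \(a_u=t_u^2-\sum_vt_v^2\), the sum being over the
children of \(u\).  Then \(\sum_ua_u=t^2\).  Since
\(a_u\ge t_u(t_u-\max_vt_v)\) and \(a_u\ge\sum_vt_v(t_u-t_v)\), we have
\begin{equation}\label{eq:tree-ledger}
 |B_u|^2\le2a_u,\qquad
 \sum_{v\text{ a light child of }u}t_vt_u\le2a_u .
\end{equation}

At the root take \(\varphi_v\equiv1\) and \(\kappa_v=wt\); then
\eqref{eq:tree} is an equality.

Let \(v\) be a light child of \(u\), and put \(\theta=t_v/t_u\le1/2\).  Let
\(\varphi_v\) equal \(1\) on \(T_v\), \(\theta\) on \(T_u\setminus T_v\), and
\(0\) elsewhere.  Then
\(\En(\varphi_v)=(1-\theta)^2+\theta^2\le1-\theta\) and
\(\omega_v\le2wt_v\), so \eqref{eq:tree} holds with
\(\kappa_v=4w^2t_vt_u\).  By \eqref{eq:tree-ledger}, these numbers have sum
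at most \(8w^2t^2\).

Let \(v=v_1\) be the heavy child of \(v_0\).  Let \(v_2\) be the heavy child
of \(v_1\), and \(v_3\) that of \(v_2\), as far as these exist.  Give
\(\varphi_v\) the values \(\frac12,1,\frac23,\frac13\) on
\(B_{v_0},B_{v_1},B_{v_2},B_{v_3}\), and \(0\) elsewhere.  Then
\(\En(\varphi_v)\le\frac24+\frac39=\frac56\), so \eqref{eq:tree} holds with
\[
 \kappa_v=6\omega_v^2\le24w^2\sum_i|B_{v_i}|^2\le48w^2\sum_ia_{v_i}.
\]
For each \(i\), a given vertex serves as \(v_i\) for at most one \(v\).  These
numbers therefore have sum at most \(192w^2t^2\).  Altogether,
\(\sum_v\kappa_v\le wt+200w^2t^2\le26wt\).
\end{proof}

\subsection{Removal of low degrees}

\begin{proposition}[Reduced graph]\label{prop:reduction}
Suppose that \(\ac(G)>\lambda\) and \(m\le(b+1)n\).  There are a set
\(U\subseteq V\) and an admissible charge \(\chi\) for the graph \(G'=G[U]\)
such that
\begin{enumerate}[label=\textup{(\roman*)}]
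 \item \(m=e(U)+(b+1)(n-|U|)\);
 \item \(\chi(U)=O(\sqrt n)\);
 \item every vertex with \(\chi_z\le1/8\) has degree at least \(b+2\) in
 \(G'\).
\end{enumerate}
\end{proposition}

\begin{proof}
Call \(T\subseteq V\) a \emph{\(b\)-tree} if \(G[T]\) is a tree in which one
vertex, the root, has exactly \(b+1\) neighbors outside \(T\), and every other
vertex has exactly \(b\).  Choose a maximal set \(P\subseteq V\), possibly
empty, such that every component \(T\) of \(G[P]\) is a \(b\)-tree with
\(w|T|\le1/8\).  Put \(U=V\setminus P\).  A component \(T\) meets exactly
\((b+1)|T|\) edges, and no edge meets two components.  This proves (i).

Apply Lemma~\ref{lem:tree} to every component, extend each \(\varphi_v\) by
zero to \(P\), and put
\[
 \chi_z=w+\sum_{v\in N(z)\cap P}\kappa_v\qquad(z\in U).
\]
Then \(\chi(U)\le wn+26(b+1)wn=O(\sqrt n)\).  Below, \(zv\) runs over the
edges with \(z\in U\) and \(v\in P\).  Write \((f,F)\) for the vector equal to
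\(f\) on \(U\) and to \(F\) on \(P\).  The definition of a \(b\)-tree and
\(\lambda\ge b\) give
\begin{equation}\label{eq:split}
 Q_G(f,F)\le Q_{G'}(f)+\sum_{zv}\bigl(f_z^2-2f_zF_v\bigr)+\En(F).
\end{equation}

\smallskip
\noindent\emph{Admissibility.}
Let \(f\ge0\) satisfy \(\chi(\supp f)\le1/2\), and set
\(F=\max_{zv}f_z\varphi_v\).  The coordinate sum of \((f,F)\), multiplied by
\(w\), is at most \(\Omega=w\sum_zf_z+\sum_{zv}f_z\omega_v\).  By
Cauchy--Schwarz,
\[
 \Omega^2\le\chi(\supp f)
 \Bigl(w\sum_zf_z^2+\sum_{zv}f_z^2\omega_v^2/\kappa_v\Bigr).
\]
In \eqref{eq:split}, use \(F_v\ge f_z\) on each edge \(zv\), and bound
\(\En(F)\) by \eqref{eq:subadditive}.  Together with \eqref{eq:tree}, this
gives
\begin{equation}\label{eq:extension}
 Q_G(f,F)+2\Omega^2\le Q_{G'}(f)+\sum_z\chi_zf_z^2 .
\end{equation}
The left side is nonnegative by \eqref{eq:variational}, so \(\chi\) is
admissible.

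Let \(Y\) be the set of \(z\in U\) with \(\deg_{G'}(z)\le b+1\) and
\(\chi_z\le1/8\).  It suffices to prove \(|Y|=O(\sqrt n)\), since adding \(1\)
to \(\chi\) on \(Y\) then gives (ii) and (iii).

\smallskip
\noindent\emph{No component has four neighbors in \(Y\).}
Suppose that a component \(T\) has four such neighbors, and let \(f\) be their
indicator.  Then \(\chi(\supp f)\le1/2\) and \(Q_{G'}(f)\le4\).  Repeat the
derivation of \eqref{eq:extension} with \(\max\{F,4\cdot\mathbf1_T\}\) in
place of \(F\).  The bound on \(\En\) rises by \(16\).  On at least four edges
\(zv\), the bound on \(f_z^2-2f_zF_v\) falls from \(-1\) to \(-7\).  The
squared term in \eqref{eq:variational} is at most
\((\Omega+\frac12)^2\le2\Omega^2+\frac12\).  Hence
\(0\le4+\frac12+16-24+\frac12\), which is false.

\smallskip
\noindent\emph{Each \(z\in Y\) carries a certificate.}
We claim that some vector \(g_z\), with value \(1\) at \(z\) and supported on
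\(z\) and the components adjacent to it, has \(Q_G(g_z)\le0\).  Take
\(f=\mathbf1_{\{z\}}\), and let \(F\) be the indicator of those components.
The right side of \eqref{eq:split} is at most \(\deg_{G'}(z)-b\), which
suffices if \(\deg_{G'}(z)\le b\).  If \(z\) has a neighbor \(v\in P\) that is
not a root, raise \(F\) to \(2\) on \(T_v\).  This raises \(\En(F)\) by \(1\)
and lowers the middle sum by at least \(2\), which again suffices.  In the
remaining case, \(\deg_{G'}(z)=b+1\) and all neighbors of \(z\) in \(P\) are
roots.  Then \(z\) and its adjacent components form a \(b\)-tree \(T'\) rooted
at \(z\), with \(w|T'|=\chi_z\le1/8\).  This contradicts the maximality of
\(P\) and proves the claim.

\smallskip
If distinct \(z,z'\in Y\) were nonadjacent and had no common adjacent
component, then the supports of \(g_z\) and \(g_{z'}\) would be disjoint and
joined by no edge.  The form \(Q_G\) would be nonpositive on their span,
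contrary to \(\ac(G)>\lambda\).  Each component is adjacent to both members of
at most three pairs in \(Y\).  Therefore \(\binom{|Y|}2\le m+3n\), and
\(|Y|=O(\sqrt n)\).
\end{proof}

By (i), the problem is now to bound \(e(U)\) from below in terms of \(|U|\).
The next section does so when degrees are bounded and charges are small.

\section{Edge census on the universal cover}\label{sec:census}

Put
\begin{equation}\label{eq:rho}
 \rho(\lambda)=\frac{1+(1+\sqrt\lambda)^2}{2},\qquad
 c=\min\{b+1,\rho(\lambda)\}.
\end{equation}
The function \(\rho\) is increasing, and \(\rho(d-2\sqrt{d-1})=d/2\) for
\(d\ge2\).  We will divide the edges among the vertices so that each vertex of
degree at least \(b+2\) receives at least \(c\), up to a small error.

\subsection{The Green's function recursion}

Each ordinary edge, including each loop, gives two opposite directed edges
\(e\) and \(\bar e\).

\begin{definition}[\(\delta\)-solution]\label{def:solution}
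A \emph{\(\delta\)-solution} on \(H\) consists of numbers \(x_v>0\) on the
vertices and \(\zeta_e>0\) on the directed edges such that, for every \(v\),
\begin{equation}\label{eq:recursion}
 x_v+\sum_{e\text{ from }v}\zeta_e=\deg(v)-\lambda+\delta,
 \qquad
 \zeta_{\bar e}=\frac1{x_v+\zeta_e}\quad(e\text{ from }v).
\end{equation}
Ground edges are assigned the value \(\zeta=0\).
\end{definition}

\begin{lemma}[Existence of solutions]\label{lem:existence}
For every integer \(\Delta\ge2\) and every \(\delta>0\) there is
\(\tau=\tau(\Delta,\delta)\in(0,1/8]\) with the following property.  If \(H\)
has all degrees at most \(\Delta\) and an admissible charge with all values at
most \(\tau\), then \(H\) has a \(\delta\)-solution.
\end{lemma}

\begin{proof}
Put \(r=\lceil4\Delta/\delta\rceil\) and
\(\tau=\min\{1/8,\delta/2,\Delta^{-r}/2\}\).  We may assume that \(H\) is
connected.  Let \(\mathcal T\) be its universal covering tree, with the ground
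edges lifted, and define \(Q_{\mathcal T}\) on finitely supported vectors by
the same formula as \(Q_H\).

Let \(F\ge0\) be supported on at most \(\Delta^r\) vertices of \(\mathcal T\),
and let \(f_v\) be the \(\ell^2\)-norm of \(F\) on the fiber over \(v\).  The
lifts of a directed edge from \(u\) to \(v\) define a bijection between the
two fibers.  By Cauchy--Schwarz, the products of the values of \(F\) along
these lifts have sum at most \(f_uf_v\).  Admissibility now gives
\[
 Q_{\mathcal T}(F)\ge Q_H(f)\ge-\tfrac\delta2\|f\|_2^2
 =-\tfrac\delta2\|F\|_2^2 .
\]

Next let \(F\ge0\) have arbitrary finite support.  Root \(\mathcal T\), and
classify its edges by depth modulo \(r\).  Since
\(2\sum_{uv}F_uF_v\le\Delta\|F\|_2^2\), some class contributes at most
\(\frac\delta4\|F\|_2^2\) to this quantity.  Deleting that class leaves pieces
with at most \(\Delta^r\) vertices each.  Applying the preceding bound to the
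restriction of \(F\) to each piece gives
\(Q_{\mathcal T}(F)\ge-\frac{3\delta}4\|F\|_2^2\).  The same holds for signed
\(F\), because \(Q_{\mathcal T}(F)\ge Q_{\mathcal T}(|F|)\).

Thus the bounded operator
\(\mathcal J=\operatorname{diag}(\deg-\lambda+\delta)-A(\mathcal T)\) on
\(\ell^2(\mathcal T)\), where \(A(\mathcal T)\) is the adjacency operator, is
at least \(\delta/4\).  So is its compression to any vertex set.  Let
\(1/x_v\) be the diagonal entry of \(\mathcal J^{-1}\) at a lift of \(v\).
For a directed edge \(e\), delete a lift of \(e\), compress \(\mathcal J\) to
the branch containing its head, and let \(\zeta_e\) be the diagonal entry of
the inverse at that head.  These numbers are positive and independent of the
lifts chosen.  The Schur complement formula gives
\[
 x_v=\deg(v)-\lambda+\delta-\sum_{e'\text{ from }v}\zeta_{e'},\qquad
 \frac1{\zeta_{\bar e}}
 =\deg(v)-\lambda+\delta-\sum_{\substack{e'\text{ from }v\\e'\ne e}}\zeta_{e'}
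\]
for each \(e\) from \(v\), and \eqref{eq:recursion} follows.
\end{proof}

\subsection{Edge shares and vertex excess}

For \(x,\zeta\ge0\), define the \emph{share}
\begin{equation}\label{eq:share}
 \sigma(x,\zeta)=\min\Bigl\{1,\frac c{\lambda+x}\Bigr\}
 \Bigl(1-\frac{\zeta}{\max\{1,2-x\}}\Bigr)_+ .
\end{equation}
If one end of an ordinary edge carries the values \((x,\zeta)\), then by
\eqref{eq:recursion} the other end carries
\begin{equation}\label{eq:partner}
 \zeta'=\frac1{x+\zeta},\qquad x'=\frac1\zeta-\zeta' .
\end{equation}
Accordingly, define the \emph{slack} by
\(s(x,\zeta)=1-\sigma(x,\zeta)-\sigma(x',\zeta')\) for \(\zeta>0\), and by
\(s(x,0)=1-\sigma(x,0)\).  Both \(\sigma\) and \(s\) are continuous on
\([0,\infty)^2\).  Indeed, \(\sigma(x',\zeta')\) vanishes if \(\zeta'\ge2\),
and otherwise \(x'\ge1/\zeta-2\), so it tends to \(0\) with \(\zeta\).

\begin{lemma}[Edge inequality]\label{lem:edge}
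For all \(x,\zeta\ge0\) we have \(s(x,\zeta)\ge0\).  Equality implies one of
the following:
\begin{enumerate}[label=\textup{(E\arabic*)}]
 \item \(\lambda+x\le c\) and \(\zeta=0\);
 \item \(\lambda+x\le c\) and \((x,\zeta)=(0,1)\);
 \item \(c=\rho(\lambda)\) and \(\sigma(x,\zeta)=1/2\).
\end{enumerate}
\end{lemma}

We verify this in Appendix~\ref{app:edge}.  The matching estimate at a vertex
is as follows.

\begin{lemma}[Vertex inequality]\label{lem:vertex}
Let \(\delta,x,\zeta_1,\dots,\zeta_\ell\ge0\) satisfy
\begin{equation}\label{eq:vertex}
 x+\sum_{i=1}^\ell\zeta_i=\ell-\lambda+\delta,
\end{equation}
and put \(\Sigma=\sum_i\sigma(x,\zeta_i)\).  If \(\ell\ge b+2\), then
\(\Sigma\ge c-\delta\); if also \(\lambda+x\le c\), then
\(\Sigma\ge b+1-\delta\).  If \(\ell=b+1\), then
\(\Sigma\ge\min\{c,b+\frac12\}-\delta\).
\end{lemma}

\begin{proof}
If \(\lambda+x>c\), then
\[
 \Sigma\ge\frac c{\lambda+x}\sum_i(1-\zeta_i)
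 =\frac{c(\lambda+x-\delta)}{\lambda+x}\ge c-\delta .
\]
If \(\lambda+x\le c\), then \(x\le1\), and
\[
 \Sigma\ge\ell-\frac{\ell-b-x+\delta}{2-x}
 \ge b+1+(\ell-b-2)\frac{1-x}{2-x}-\delta .
\]
The last fraction lies in \([0,\frac12]\), which gives all three assertions.
\end{proof}

Given a \(\delta\)-solution, let \(\zeta_1,\dots,\zeta_{\deg(v)}\) be the
values on the directed edges from \(v\) and on the ground edges at \(v\).
Define the \emph{excess}
\[
 \ex(v)=\sum_i\Bigl(\sigma(x_v,\zeta_i)+\tfrac12s(x_v,\zeta_i)\Bigr)-c .
\]
An ordinary edge contributes a total of exactly \(1\) to these sums, and a
ground edge at most \(1\).  With Lemmas~\ref{lem:edge} and~\ref{lem:vertex},
this gives
\begin{equation}\label{eq:census}
 \|H\|-c|H|\ge\sum_v\ex(v),\qquad
 \ex(v)\ge-\delta\quad\text{if }\deg(v)\ge b+2 .
\end{equation}

\subsection{Vertices of small excess}

Call \(v\) a \emph{path vertex} if \(k(v)=2\) and \(h(v)=b\).

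\begin{lemma}[Local rigidity]\label{lem:rigidity}
For every \(M\) there is \(\eta_0\in(0,1]\), depending only on
\(M,b,\lambda\), such that the following holds for every \(\delta\)-solution
with \(0<\delta\le\eta_0\).  A vertex \(v\) with \(b+2\le\deg(v)\le M\) has
\(\ex(v)\ge\eta_0\) in each of these cases:
\begin{enumerate}[label=\textup{(\roman*)}]
 \item \(c<b+1\) and \(\deg(v)\ne2c\);
 \item \(\lambda=b\le3\), the vertex \(v\) is not a path vertex, and
 \(\zeta_{\bar e}\le M\) for every directed edge \(e\) from \(v\).
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples, all in the same case, with
\(\eta_0\to0\).  Pass to a subsequence on which \(\ell=\deg(v)\) and
\(k=k(v)\) are constant and the bounded quantities \(x_v,\zeta_i\) converge.
The limits \(x,\zeta_i\) satisfy \eqref{eq:vertex} with \(\delta=0\), and the
limiting excess is nonpositive.  Lemmas~\ref{lem:edge} and~\ref{lem:vertex}
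force \(\Sigma=c\) and \(s(x,\zeta_i)=0\) for every \(i\).

In case (i), Lemma~\ref{lem:vertex} and \(\Sigma<b+1\) give \(\lambda+x>c\).
Hence (E3) holds for every \(i\), and \(\ell=2\Sigma=2c\), a contradiction.

In case (ii), we have \(c=b+1<\rho(b)\), so (E3) never holds.  If \(x>0\),
then (E1) holds for every \(i\), and \(\ell=\lambda+x\le b+1\), a
contradiction.  So \(x=0\).  The hypothesis and \eqref{eq:recursion} give
\(x+\zeta_i\ge1/M\) on ordinary edges, and hence \(\zeta_i=1\) on them by
(E2).  Now \eqref{eq:vertex} says \(k=\ell-b\), so \(h(v)=b\) and
\(\Sigma=b+k/2\).  Thus \(k=2\), and \(v\) is a path vertex, again a
contradiction.
\end{proof}

Inequality~\eqref{eq:census} determines the linear term in the edge count.
Case (i) of the lemma will identify the degrees of maximizers, and case (ii)
will give the second-order term.

\section{The linear term}\label{sec:linear}

We first combine the reduction with the census, and then compare the resulting
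bounds with nearly regular graphs.

\subsection{Lower bounds on the number of edges}

\begin{proposition}[Density bounds]\label{prop:density}
The following hold as \(n\to\infty\).
\begin{enumerate}[label=\textup{(\roman*)}]
 \item If \(\ac(G)>\lambda\), then
 \(m\ge\bigl(\min\{b+1,\rho(\lambda)\}-o(1)\bigr)n\).
 \item If \(\ac(G)\ge b\) and \(G\) has minimum degree at least \(b+1\), then
 \(m\ge\bigl(\min\{b+\frac12,\rho(b)\}-o(1)\bigr)n\).
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume \(m\le(b+1)n\).  Fix \(\Delta\) and \(\delta\), and let \(\tau\)
be given by Lemma~\ref{lem:existence}.

For (i), take \(G'=G[U]\) and \(\chi\) from Proposition~\ref{prop:reduction}.
Ground every vertex of \(G'\) whose degree exceeds \(\Delta\) or whose charge
exceeds \(\tau\).  The resulting grounded graph \(H\) has a
\(\delta\)-solution, its degrees are at least \(b+2\), and
\begin{equation}\label{eq:master}
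 m\ge(b+1)(n-|U|)+\|H\|,\qquad |U|-|H|\le2m/\Delta+O(\sqrt n).
\end{equation}
By \eqref{eq:census}, \(\|H\|\ge(c-\delta)|H|\).  Since \(c\le b+1\), and
\(\delta\) and \(1/\Delta\) can be arbitrarily small, (i) follows.

For (ii), take \(\lambda=b\) and the constant charge \(w\), which is at most
\(\tau\) for large \(n\).  Ground the vertices of \(G\) whose degree exceeds
\(\Delta\).  The result \(H\) has a \(\delta\)-solution and
\(|H|\ge n-2m/\Delta\).  Lemma~\ref{lem:vertex} and \eqref{eq:census} give
\(m\ge\|H\|\ge(\min\{c,b+\frac12\}-\delta)|H|\), and we conclude as before.
\end{proof}

\subsection{Nearly regular examples}

We use Friedman's theorem~\cite{friedman,bordenave}: for fixed \(d\ge3\) and
\(\varepsilon>0\), with probability tending to \(1\), all adjacency
eigenvalues of a uniformly random \(d\)-regular graph, other than the largest,
have absolute value at most \(2\sqrt{d-1}+\varepsilon\).  We also use the fact
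that the number of cycles of each fixed length in this graph is bounded in
probability~\cite{wormald}.

\begin{lemma}[Regular graphs with edges removed]\label{lem:regular}
Fix integers \(d\ge3\) and \(q\ge0\), and let \(0<\mu<d-2\sqrt{d-1}\).  For
all large \(n\), some graph with \(n\) vertices and at most \(dn/2-q\) edges
has \(\ac>\mu\).
\end{lemma}

\begin{proof}
Let \(N\in\{n,n+1\}\) be even.  By the two facts above, we can choose
\(d\)-regular graphs of order \(N\), with nontrivial adjacency eigenvalues at
most \(2\sqrt{d-1}+o(1)\) in absolute value, each containing \(q+d\) edges
whose neighborhoods of some radius tending to infinity are disjoint trees.
Let \(A\) and \(L\) be the adjacency and Laplacian matrices.  Let \(B\) have
one column \(\mathbf1_{\{u\}}-\mathbf1_{\{v\}}\) for each chosen edge \(uv\).

On \(\mathbf1^\perp\) we have
\((L-\mu I)^{-1}=\sum_{j\ge0}A^j/(d-\mu)^{j+1}\), and the convergence is
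uniform for large \(N\).  Hence the off-diagonal entries of
\(B^{\mathsf T}(L-\mu I)^{-1}B\) tend to \(0\), and the diagonal entries tend
to the corresponding value for an edge of the \(d\)-regular tree.  On that
tree the resolvent has entries \(\zeta^{1+\dist(u,v)}/(1-\zeta^2)\), where
\(\zeta\in(0,1)\) is the smaller root of
\((d-1)\zeta^2-(d-\mu)\zeta+1=0\).  The limiting diagonal value is therefore
\(2\zeta/(1+\zeta)<1\).  It follows that \(L-BB^{\mathsf T}-\mu I\) is
positive definite on \(\mathbf1^\perp\) for large \(N\).  In other words,
deleting the chosen edges leaves a graph with \(\ac>\mu\).

If \(N=n+1\), identify two vertices at distance at least \(3\).  The graph
stays simple.  Pulling a vector \(f\) back through the identification
preserves \(\sum_{uv}(f_u-f_v)^2\) and does not decrease
\(\min_t\sum_v(f_v-t)^2\), so the identification does not decrease \(\ac\).
In either case there are at most \(d(n+1)/2-q-d\le dn/2-q\) edges.
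\end{proof}

\subsection{Maximizers and their degrees}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Let \(b\le7\), and let \(G\) have \(b(n-b)\) edges and \(\ac(G)\ge b\).  Since
\(\rho(b)=b/2+\sqrt b+1>b\), Proposition~\ref{prop:density}(ii) shows that,
for large \(n\), some vertex \(u\) has degree \(j\le b\).  Let \(T\) be the
set of the \(t=n-1-j\) other vertices not adjacent to \(u\).  As
in~\cite[Lemma~2.5]{zlrl}, consider the vector with values \(t,0,-1\) on
\(\{u\},N(u),T\).  Its coordinates sum to zero, so
\[
 b(t^2+t)\le jt^2+e(T,N(u))\le j(t^2+t),
\]
where \(e(T,N(u))\) counts the edges between \(T\) and \(N(u)\).  Hence
\(j=b\), and \(T\) is completely joined to \(N(u)\).  Thus \(G\) contains
\(K_{b,n-b}\), and the edge count gives \(G=K_{b,n-b}\).

If \(b\ge8\), then \(b<2b-2\sqrt{2b-1}\).  Apply Lemma~\ref{lem:regular} with
\(d=2b\), \(q=b^2\), and \(\mu=b\).
\end{proof}

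\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Put \(b=\lfloor d/2\rfloor\) and \(\lambda_*=d-2\sqrt{d-1}\).  If
\(\lambda>\max\{b,\lambda_*\}\), then \(\min\{b+1,\rho(\lambda)\}>d/2\).
Proposition~\ref{prop:density}(i) therefore gives \eqref{eq:limit}.  The graph
\(K_{b,n-b}\) gives the lower bound \(b\), which matches \eqref{eq:limit} when
\(2\le d\le10\), because \(\lambda_*\le d/2-1\) in that range.  For integers
\(d\ge3\), Lemma~\ref{lem:regular} gives the lower bound \(\lambda_*-o(1)\).

For the last assertion we have \(b<\lambda_*\).  We use the shares and
excesses belonging to \(\lambda=\lambda_*\), for which \(c=d/2<b+1\).  Given
\(\varepsilon>0\), choose \(M\ge d/\varepsilon\), and take \(\eta_0\) from
Lemma~\ref{lem:rigidity}.  Fix \(\Delta\) and
\(0<\delta\le\min\{\eta_0,\lambda_*-b\}\).  For large \(n\), apply the
construction in the proof of Proposition~\ref{prop:density}(i) to \(G_n\),
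with \(\lambda_*-\delta/2\) and \(\delta/2\) in place of \(\lambda\) and
\(\delta\).  The solution it produces on \(H\) is a \(\delta\)-solution for
\(\lambda_*\).  Let \(y\) count the vertices of \(H\) whose degree is at most
\(M\) and differs from \(d\).  By \eqref{eq:master}, \eqref{eq:census}, and
Lemma~\ref{lem:rigidity}(i),
\[
 0\ge m-cn\ge(b+1-c)(n-|U|)+\eta_0y-\delta n-c(|U|-|H|).
\]
If \(\delta\) and \(1/\Delta\) are small enough and \(n\) is large, each of
\(n-|U|\), \(y\), and \(|U|-|H|\) is therefore at most \(\varepsilon n\).  At
most \(\varepsilon n\) vertices have degree above \(M\).  So all but at most
\(4\varepsilon n\) vertices lie in \(U\) and have degree \(d\) in \(G_n[U]\),
hence degree at least \(d\) in \(G_n\).  As the degree sum is at most \(dn\),
at most \(4\varepsilon dn\) vertices of \(G_n\) have degree above \(d\).
Since \(\varepsilon\) was arbitrary, the assertion follows.
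\end{proof}

\section{The square-root term for
\texorpdfstring{\(1\le b\le3\)}{1 <= b <= 3}}\label{sec:sqrt}

The error \(o(n)\) in Proposition~\ref{prop:density} has two sources: the loss
of \(\delta\) at each vertex, and the grounding of high degrees.  When
\(\lambda=b\le3\), the vertices that are not path vertices have enough excess
to pay for both.

\subsection{Surplus away from paths}

\begin{lemma}[Uniform surplus]\label{lem:surplus}
Let \(\lambda=b\le3\).  There are \(\eta,\delta\in(0,1)\), depending only on
\(b\), such that every grounded graph \(H\) with a \(\delta\)-solution, with
all degrees at least \(b+2\), and with \(y\) path vertices satisfies
\[
 \|H\|-(b+1)|H|\ge\eta\vol(H)-y .
\]
\end{lemma}

\begin{proof}
Take \(\eta_0\) from Lemma~\ref{lem:rigidity} with \(M=40\), and put
\(\delta=\eta_0/4\) and \(\eta=\eta_0/40\).  If \(\vol(H)\ge10|H|\), the left
side is at least \(\vol(H)/2-4|H|\ge\vol(H)/10\).

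Otherwise, fewer than \(|H|/4\) vertices have degree above \(40\).  By
\eqref{eq:recursion}, \(\sum_e\zeta_e\le\vol(H)\), so fewer than \(|H|/4\)
directed edges have \(\zeta_e>40\).  Lemma~\ref{lem:rigidity}(ii) thus applies
to at least \(|H|/2-y\) vertices.  Since \(c=b+1\), \eqref{eq:census} gives
\[
 \|H\|-(b+1)|H|\ge\eta_0\bigl(|H|/2-y\bigr)-\delta|H|
 \ge\eta_0|H|/4-y\ge\eta\vol(H)-y .\qedhere
\]
\end{proof}

The constant \(\eta\) does not depend on a degree cutoff.  We may therefore
choose the cutoff afterward.

\begin{proposition}[Square-root bound]\label{prop:sqrt}
If \(b\le3\) and \(\ac(G)>b\), then \(m\ge(b+1)n-O(\sqrt n)\).
\end{proposition}

\begin{proof}
Take \(\lambda=b\), and assume \(m\le(b+1)n\).  Let \(G'=G[U]\) and \(\chi\)
be given by Proposition~\ref{prop:reduction}, and put
\(X=\chi(U)=O(\sqrt n)\).  It suffices to show that
\(e(U)\ge(b+1)|U|-O(X)\).  Take \(\eta,\delta\) from
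Lemma~\ref{lem:surplus}, and put \(\Delta=\lceil80/\eta\rceil\) and
\(\tau=\tau(\Delta,\delta)\).  These constants depend only on \(b\).

Let \(Z\) consist of the vertices of \(G'\) with degree above \(\Delta\) or
charge above \(1/8\), and obtain \(H_0\) from \(G'\) by grounding \(Z\).  The
degrees of \(H_0\) lie between \(b+2\) and \(\Delta\), and
\begin{equation}\label{eq:balance}
 e(U)-(b+1)|U|=e(Z)+\bigl(\|H_0\|-(b+1)|H_0|\bigr)-(b+1)|Z| .
\end{equation}
Let \(A\) be the set of path vertices of \(H_0\), let \(B\) be the set of its
other vertices, and put \(\beta=\sum_{v\in B}\deg(v)\).

\smallskip
\noindent\emph{Suppression of the paths.}
Each component of \(H_0[A]\) is either a cycle with no neighbor in \(B\), or
the interior of a path between vertices \(u,u'\in B\), where \(u=u'\) is
allowed.  Discard the cycles.  Replace each path by one edge \(uu'\),
discarding its interior vertices with their ground edges, and add their total
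charge to that of \(u\).  The resulting grounded graph \(H_1\) on \(B\) has no
path vertex, and \(\vol(H_1)=\beta\).  Each discarded vertex accounts for
\(b+1\) edges, so
\[
 \|H_1\|-(b+1)|H_1|=\|H_0\|-(b+1)|H_0| .
\]
The new charge is admissible.  To see this, extend a vector \(f\ge0\) on \(B\)
by the value \(f_u\) along each path and by \(0\) on the cycles.  Since
\(h(v)=\lambda\) on \(A\), the extension has the same values of \(Q\), of
\(\sum_v\chi_vf_v^2\), and of \(\chi(\supp f)\).

Now ground the at most \(X/\tau\) vertices of \(H_1\) with charge above
\(\tau\).  This lowers the volume by at most \(\Delta X/\tau\) and creates at
most \(\Delta X/\tau\) path vertices.  Lemmas~\ref{lem:existence}
and~\ref{lem:surplus} apply to the result, and give
\begin{equation}\label{eq:surplus}
 \|H_0\|-(b+1)|H_0|\ge\eta\beta-O(X).
\end{equation}

\smallskip
\noindent\emph{The size of \(Z\).}
Call \(v\in A\) \emph{deep} if no vertex of \(B\) is within distance \(3\) of
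\(v\) in \(H_0\).  At most \(3\beta\) vertices of \(A\) are not deep.  For a
deep vertex \(v\), put \(\psi_v(u)=(2-\frac12\dist_{H_0}(u,v))_+\).  This
vector is supported on at most seven vertices, all in \(A\).  It changes along
at most eight edges, by \(\frac12\) on each, so \(Q_{H_0}(\psi_v)\le2\).

Suppose that \(z\in Z\) has \(j\ge\deg_{G'}(z)/2\) deep neighbors.  Let \(f\)
equal \(1\) at \(z\), vanish on the rest of \(Z\), and equal the maximum of
the \(j\) corresponding vectors \(\psi_v\) on \(H_0\).  On vectors supported
in \(A\), the form \(Q_{H_0}\) is a sum of squared differences, so it is
subadditive as in \eqref{eq:subadditive}.  Hence
\[
 Q_{G'}(f)\le\deg_{G'}(z)-b-4j+2j\le-1 .
\]
As \(0\le f\le2\), admissibility forces \(\chi(\supp f)\ge1/4\).  A deep
vertex has exactly \(b\) neighbors in \(Z\), so each vertex lies in at most
\(7b\) of these supports.  There are consequently at most \(28bX\) such
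vertices \(z\).

At most \(8X\) vertices have charge above \(1/8\).  Each remaining vertex of
\(Z\) has more than \(\Delta/2\) neighbors in \(G'\) that are not deep.  The
number of pairs consisting of a vertex of \(Z\) and such a neighbor is at most
\(2e(Z)+\beta+3b\beta\le2e(Z)+10\beta\).  Therefore
\[
 (b+1)|Z|\le\frac{16e(Z)+80\beta}{\Delta}+O(X)\le e(Z)+\eta\beta+O(X).
\]
Substituting this and \eqref{eq:surplus} into \eqref{eq:balance} gives
\(e(U)-(b+1)|U|\ge-O(X)\).
\end{proof}

\subsection{Examples at the threshold}

\begin{lemma}[Subdivided complete multigraphs]\label{lem:construction}
For fixed \(b\ge1\) and all large \(n\), some graph of order \(n\) has
\(\ac>b\) and at most \((b+1)n-2\sqrt{2n/3}+O(1)\) edges.
\end{lemma}

\begin{proof}
First let \(b=1\).  Choose the largest \(k\) with \(k+3\binom k2\le n\), so
that \(k=\sqrt{2n/3}+O(1)\).  Write \(n=k+3\binom k2+q(k-1)+r\) with \(q\ge0\)
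and \(0\le r<k-1\).  On \(k\) vertices, superpose three copies of \(K_k\),
\(q\) copies of a spanning star, and a path with \(r\) edges.  Let \(W\) be
the adjacency matrix of this multigraph.  Subdividing every edge once gives a
simple graph \(G\) with \(n\) vertices and \(2(n-k)\) edges.

The block of \(L(G)-I\) on the \(n-k\) subdivision vertices is the identity,
and its Schur complement is \(-I-W\).  Let \(y\in\mathbb R^k\) be a unit
vector with coordinate sum zero.  In \(y^{\mathsf T}Wy\), the complete graphs
contribute \(-3\), a star with center \(i\) contributes \(-2y_i^2\), and the
path contributes less than \(2\).  Thus \(y^{\mathsf T}(-I-W)y>0\).  It
follows that \(L(G)-I\) has at least \((n-k)+(k-1)\) positive eigenvalues, so
\(\ac(G)>1\).

For general \(b\), start with this graph on \(n-b+1\) vertices and add
\(b-1\) dominating vertices in turn.  Each raises \(\ac\) by \(1\) and adds
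fewer than \(n\) edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and
Corollary~\ref{cor:plateau}]
The two assertions of the theorem follow from Proposition~\ref{prop:sqrt} and
Lemma~\ref{lem:construction}, since \(2\sqrt{2/3}>1\).  For the corollary,
take \(b=2\), and use \(\ac(K_{2,n-2})=2\) with the monotonicity of
\(\alpha(n,m)\).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The least number of edges that permits \(\ac>b\) is
\((b+1)n-\Theta(\sqrt n)\) for \(b=1,2,3\).  For \(b=4\) it is \((5-o(1))n\),
by Proposition~\ref{prop:density}(i) and Lemma~\ref{lem:construction}.  Here
\(\rho(4)=5\), so the \(10\)-regular tree is a further tight case of the
census, and our method gives no second-order term.  For \(b\ge6\),
Lemma~\ref{lem:regular} with \(d=2b+1\) shows that the linear coefficient is
smaller than \(b+1\).

We have not determined the best constant in Theorem~\ref{thm:main}, the finite
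set of orders at which Theorem~\ref{thm:bipartite} fails, or the limit in
Theorem~\ref{thm:limit} for nonintegral \(d\) with
\(d-2\sqrt{d-1}>\lfloor d/2\rfloor\).

\appendix

\section{Arithmetic details for the edge inequality}\label{app:edge}

We prove Lemma~\ref{lem:edge}.  If \(\zeta=0\), then
\(s=1-\min\{1,c/(\lambda+x)\}\ge0\), with equality exactly in case (E1).  Let
\(\zeta>0\).  Define \(x'\ge0\) and \(\zeta'>0\) by \eqref{eq:partner}, so
that
\[
 x=\frac1{\zeta'}-\zeta,\qquad x'=\frac1\zeta-\zeta',
\]
and write \(\sigma=\sigma(x,\zeta)\) and \(\sigma'=\sigma(x',\zeta')\).  Both
shares are less than \(1\).  If either vanishes, then \(s>0\), so we assume
that both are positive.

\subsection{Small values}

Suppose that \(x,x'\le1\).  Since \(2-1/\zeta'\le\zeta'\), we have
\(2-x\le\zeta+\zeta'\), and hence
\[
 \sigma\le1-\frac{\zeta}{2-x}\le\frac{\zeta'}{\zeta+\zeta'} .
\]
In the same way \(\sigma'\le\zeta/(\zeta+\zeta')\), so \(s\ge0\).  Equality
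requires \(\zeta=\zeta'=1\), hence \(x=0\), and also requires the first factor
in \eqref{eq:share} to be \(1\).  This is (E2).

Suppose that \(x\le1<x'\).  Then \(0<\sigma'\le1-\zeta'\), so \(\zeta'<1\) and
\[
 \sigma\le\frac{2-x-\zeta}{2-x}\le2-\frac1{\zeta'}<\zeta' .
\]
Thus \(s>0\).  The case \(x'\le1<x\) is symmetric.

\subsection{Large values}

Suppose that \(x,x'>1\).  Then \(\zeta,\zeta'<1\).  Since \(c\le\lambda+1\),
we have \(\sigma=c/a\) and \(\sigma'=c/a'\), where
\[
 a=\frac{\lambda+x}{1-\zeta}>\lambda+1,\qquad
 a'=\frac{\lambda+x'}{1-\zeta'}>\lambda+1 .
\]
Put \(S=a+a'\) and \(p=aa'/S\).  Then \(\sigma+\sigma'=c/p\) and
\(2p>\lambda+1\ge2\).  Also \(S\ge4p\), with equality only if \(a=a'\).  If
\(p>\lambda+1\), then \(s>0\), so assume \(p\le\lambda+1\).

The definitions give \(a-\lambda=1/\zeta'+(a-1)\zeta\) and
\(a'-\lambda=(a'-1)\zeta'+1/\zeta\).  By Cauchy--Schwarz,
\[
 (a-\lambda)(a'-\lambda)\ge\bigl(\sqrt{a'-1}+\sqrt{a-1}\bigr)^2 .
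\]
In terms of \(S\) and \(p\), this reads
\[
 (p-\lambda-1)S+\lambda^2+2-2\sqrt{(p-1)S+1}\ge0 .
\]
For fixed \(p\in(1,\lambda+1]\), the left side is strictly decreasing in
\(S\).  The inequality therefore holds at \(S=4p\), where it becomes
\((2p-\lambda)^2\ge4(2p-1)\), and it is strict there unless \(a=a'\).  Since
\(2p>\lambda\), we obtain
\[
 \lambda\le2p-2\sqrt{2p-1},\qquad\text{and so}\qquad p\ge\rho(\lambda)\ge c .
\]
Hence \(s\ge0\).  Equality forces \(c=p=\rho(\lambda)\) and \(a=a'=2c\), which
gives (E3).  This proves Lemma~\ref{lem:edge}.

\begin{thebibliography}{99}

\bibitem{aomoto}
K.~Aomoto, Algebraic equations for Green kernel on a tree,
\emph{Proc. Japan Acad. Ser. A} \textbf{64} (1988), 123--125.

\bibitem{abs}
N.~Avni, J.~Breuer, and B.~Simon, Periodic Jacobi matrices on trees,
\emph{Adv. Math.} \textbf{370} (2020), 107241.

\bibitem{bordenave}
C.~Bordenave, A new proof of Friedman's second eigenvalue theorem and its
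extension to random lifts, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{53}
(2020), 1393--1439.

\bibitem{cwz}
C.~Chi, J.~Wang, and J.~Zheng, On a conjecture of Kolokolnikov on algebraic
connectivity, arXiv:2608.09822 (2026).

\bibitem{cjkr}
S.~M. Cioab\u{a}, A.~Jayarajan, M.~R. Kannan, and R.~Roy, Maximizing the
algebraic connectivity of graphs of given order and size: a proof of a
conjecture of Kolokolnikov, arXiv:2608.09879 (2026).

\bibitem{fiedler}
M.~Fiedler, Algebraic connectivity of graphs, \emph{Czechoslovak Math. J.}
\textbf{23} (1973), 298--305.

\bibitem{friedman}
J.~Friedman, A proof of Alon's second eigenvalue conjecture and related
problems, \emph{Mem. Amer. Math. Soc.} \textbf{195} (2008), no.~910.

\bibitem{hoory}
S.~Hoory, A lower bound on the spectral radius of the universal cover of a
graph, \emph{J. Combin. Theory Ser. B} \textbf{93} (2005), 33--43.

\bibitem{jiang}
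Z.~Jiang, On spectral radii of unraveled balls, arXiv:1710.06719.

\bibitem{kol15}
T.~Kolokolnikov, Maximizing algebraic connectivity for certain families of
graphs, \emph{Linear Algebra Appl.} \textbf{471} (2015), 122--140.

\bibitem{kol21}
T.~Kolokolnikov, It is better to be semi-regular when you have a low degree,
arXiv:2112.14289.

\bibitem{mohar}
B.~Mohar, A strengthening and a multipartite generalization of the
Alon--Boppana--Serre theorem, arXiv:1002.1084.

\bibitem{st}
D.~D. Sleator and R.~E. Tarjan, A data structure for dynamic trees,
\emph{J. Comput. System Sci.} \textbf{26} (1983), 362--391.

\bibitem{wormald}
N.~C. Wormald, Models of random regular graphs, in \emph{Surveys in
Combinatorics, 1999}, Cambridge University Press, 1999, 239--298.

\bibitem{zlrl}
Z.~Zhu, J.~Li, Y.~Ren, and J.~Liu, Maximizing algebraic connectivity with
\(2(n-2)\) edges, arXiv:2608.07360, revised version (2026).

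\end{thebibliography}

\end{document}
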